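\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathrm{e}}
\newcommand\I{\mathfrak{i}}
\newcommand\hgot{\mathfrak{h}}
\newcommand\Escr{\mathscr{E}}
\newcommand\Lscr{\mathscr{L}}
\newcommand\Tscr{\mathscr{T}}
\newcommand\Xscr{\mathscr{X}}
\newcommand\wt{\widetilde}
\newcommand\di{\partial}
\newcommand\nullq{{\mathbf A}}

\begin{document}
\title[Proper minimal surfaces with prescribed symmetries]{Proper minimal surfaces with prescribed symmetries in Euclidean spaces}
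\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10. Secondary 32E30, 32Q56, 53C42}
\keywords{minimal surface, proper immersion, equivariant map, flat manifold}

\begin{abstract}
Let a finite group act on an open Riemann surface $X$ by holomorphic or antiholomorphic automorphisms, and on $\R^n$, $n\ge 3$, by orthogonal maps. We prove that a proper equivariant conformal minimal immersion $X\to\R^n$ exists whenever a proper equivariant smooth immersion does. For holomorphic actions this gives an explicit criterion in terms of stabilizers. It settles a problem of Forstneri\v c which had been solved for bordered Riemann surfaces. We also treat null curves and infinite groups, and we determine the complete flat manifolds which contain proper minimal surfaces of every open conformal type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How much does properness restrict the conformal type of a minimal surface? Sullivan conjectured that a properly immersed minimal surface of finite topology in $\R^3$ is parabolic. Morales \cite{Morales} found a counterexample, and Alarc\'on and L\'opez \cite{AL} then showed that every open Riemann surface occurs. See \cite[Theorem 3.10.3]{AFL} for $\R^n$ with $n\ge 3$, and \cite{AFLmem} for nonorientable surfaces.

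Less is known when symmetries are prescribed as well. Suppose that a group $G$ acts on an open Riemann surface $X$ and on $\R^n$. A map $F:X\to\R^n$ is {\em equivariant} if $F(gx)=gF(x)$ for all $g\in G$ and $x\in X$. For a finite group acting holomorphically on $X$ and orthogonally on $\R^n$, Forstneri\v c \cite{Fsym} characterized the existence of an equivariant conformal minimal immersion, and he asked whether it can be chosen proper. Alarc\'on and Forstneri\v c \cite{AFsym} recently answered this in the affirmative, also for null curves, when $X$ is a bordered Riemann surface and $G$ acts freely on its boundary. This leaves out all surfaces of infinite topology. It also leaves out symmetries which reverse the orientation of $X$, such as Schwarz reflections.

In this paper we solve the problem for every open Riemann surface and for both kinds of symmetries. Throughout, $X$ is a connected open Riemann surface and the action on $X$ is effective. A {\em conformal automorphism} may be holomorphic or antiholomorphic.

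\begin{theorem}\label{th:finite}
Let a finite group $G$ act on $X$ by conformal automorphisms and on $\R^n$, $n\ge 3$, by orthogonal maps. There is a proper equivariant conformal minimal immersion $X\to\R^n$ if and only if there is a proper equivariant smooth immersion $X\to\R^n$.
\end{theorem}

We shall prove a more precise result, which includes approximation and allows infinite groups. Suppose that $G$ acts properly discontinuously on $X$, and let $\pi:X\to Y=X/G$ be the quotient map. For $S\subset Y$ we write $\wt S=\pi^{-1}(S)$, and {\em near} $\wt S$ means on the preimage of a neighbourhood of $S$. Let $\Sigma\subset Y$ be the image of the set of points $x$ with nontrivial stabilizer $G_x$. A compact set $K\subset Y$ is {\em Runge} if no component of $Y\setminus K$ is relatively compact.

\begin{theorem}\label{th:main}
Let $G$ act properly discontinuously on $X$ by conformal automorphisms, with $Y=X/G$ noncompact. Let $G$ act on $\R^n$, $n\ge3$, by isometries preserving an affine subspace $V$ of codimension at least two, and set $\delta=\mathrm{dist}(\,\cdot\,,V)$. Assume that $K\subset Y$ is a compact Runge set, possibly empty, and that $F_0$ is a smooth equivariant immersion into $\R^n$, defined near $\wt K\cup\wt\Sigma$, such that
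\begin{enumerate}[\rm (i)]
\item $F_0$ is conformal and minimal near $\wt K$, and
\item the invariant function $\delta\circ F_0$ is proper as a function on $\Sigma$.
\end{enumerate}
Given $\epsilon>0$, $k\in\N$, and a finite set $\Lambda\subset K$, there is an equivariant conformal minimal immersion $F:X\to\R^n$ such that $\delta\circ F$ is proper on $Y$, $|F-F_0|<\epsilon$ on $\wt K$, and $F$ agrees with $F_0$ to order $k$ on $\wt\Lambda$.
\end{theorem}

The action on $\R^n$ need not be effective or discrete. Theorem \ref{th:main} is proved in Section \ref{sec:proof}. Theorem \ref{th:finite} follows by taking $V=\{0\}$ and $K=\varnothing$. In the setting of Forstneri\v c's question we obtain the following answer.

\begin{corollary}\label{cor:holo}
Let a finite group $G$ act holomorphically on $X$ and orthogonally on $\R^n$, $n\ge3$. A proper equivariant conformal minimal immersion $X\to\R^n$ exists if and only if the following two conditions hold.
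\begin{enumerate}[\rm (a)]
\item If $G_x$ has order $m\ge2$, then its generator which rotates $T_xX$ by $2\pi/m$ acts on some $2$-plane in $\R^n$ as a rotation by $2\pi/m$.
\item There are only finitely many $x\in X$ such that $G_x$ fixes no nonzero vector of $\R^n$.
\end{enumerate}
In this case, every equivariant conformal minimal immersion defined near $\wt K$, where $K\subset Y$ is a compact Runge set, is a uniform limit on $\wt K$ of proper ones defined on $X$.
\end{corollary}

\begin{proof}
If $F$ exists, then (a) holds for the plane $dF(T_xX)$, and the points in (b) belong to the finite set $F^{-1}(0)$.

Conversely, the set $\Sigma$ is closed and discrete. Over each point of $\Sigma\setminus K$ pick a point $x$ and a holomorphic coordinate $z$ centred at $x$ in which $G_x$ acts by rotations. By (a) there is an injective $G_x$-equivariant real linear map $J_x:\CC\to\R^n$. By (b) there are vectors $p_x$, fixed by $G_x$, such that $|p_x|\to\infty$ as $x$ diverges. Put $F_0=p_x+J_xz$ near $x$, extend by equivariance, and apply Theorem \ref{th:main}.
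\end{proof}

Condition (a) is the local condition on stabilizers which appears in \cite{Fsym}. Thus (b) is the only further obstruction to properness. It holds automatically if $\Sigma$ is finite, and also if $G$ acts on $\R^3$ by rotations.

\begin{example}
Let $X=\{(z,w)\in\CC^2:w^2=\sin z\}$, with the involution $(z,w)\mapsto(z,-w)$. It has infinitely many fixed points. If it acts on $\R^3$ as a half-turn about a line, then a proper equivariant conformal minimal immersion exists. If it acts as $-\mathrm{Id}$, then (a) holds but no equivariant map is proper.
\end{example}

For Schwarz reflections we have the following result.

\begin{corollary}\label{cor:Schwarz}
Let $\iota$ be an antiholomorphic involution of $X$.
\begin{enumerate}[\rm (a)]
\item There is a proper conformal minimal immersion $F:X\to\R^3$ with $F\circ\iota=(F_1,F_2,-F_3)$.
\item There is one with $F\circ\iota=(F_1,-F_2,-F_3)$ if and only if the fixed point set of $\iota$ has finitely many components and none of them is compact.
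\end{enumerate}
\end{corollary}

\begin{proof}
The fixed curves have disjoint tubular neighbourhoods with smooth coordinates $(t,s)$ in which $\iota(t,s)=(t,-s)$. For (a), take $F_0=(c(t),s)$ in Theorem \ref{th:main}, where $c$ is a proper immersion of the fixed point set into $\R^2$. For sufficiency in (b), take $F_0=(t,s,0)$ with $t\in\R$. Conversely, a map as in (b) immerses each fixed curve properly into the first axis. Each such curve is therefore noncompact and meets the finite set $F^{-1}(0)$.
\end{proof}

\begin{remark}
Theorems \ref{th:finite} and \ref{th:main} also apply to nonorientable conformal surfaces: lift the action to the orientation cover, and let the deck involution act trivially on $\R^n$. Moreover, $F$ can always be chosen nonflat, since we may add to $K$ a small disc on which $F_0$ is nonflat.
\end{remark}

Recall that a {\em null curve} is a holomorphic immersion $Z:X\to\CC^n$ with $\sum_j(dZ_j)^2=0$. Its real part is a conformal minimal immersion.

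\begin{theorem}\label{th:null}
In the situation of Corollary \ref{cor:holo}, extend the action on $\R^n$ complex linearly to $\CC^n$. A proper equivariant null curve $Z:X\to\CC^n$ exists if and only if {\rm (a)} and {\rm (b)} hold. In this case $Z$ can be chosen so that $\Re Z$ is proper.
\end{theorem}

Infinite groups give periodic minimal surfaces, which we discuss in Section \ref{sec:flat}. There we prove the following result. The {\em soul} of a complete flat manifold is a compact totally geodesic submanifold onto which it deformation retracts.

\begin{theorem}\label{th:flat}
For a connected complete flat manifold $N$ of dimension $n\ge3$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item The soul of $N$ has codimension at least two.
\item Every continuous map from a connected open conformal surface to $N$ is homotopic to a proper conformal minimal immersion.
\item The unit disc admits a proper conformal minimal immersion into $N$.
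\end{enumerate}
\end{theorem}

For instance, this applies to the quotient of $\R^3$ by any screw motion.

Our starting point is the method of Alarc\'on and L\'opez \cite{AL}, in the geometric form given to it by Drinovec Drnov\v sek and Forstneri\v c \cite[Lemma 3.1]{DF}. To extend a minimal surface across a disc, they keep $n-2$ components fixed and use the other two to translate most of the disc far away along a $2$-plane. The remaining strip, on which these two components are uncontrolled, stays in a tube around the plane. This cannot be done equivariantly in general. Indeed, if $G$ acts irreducibly on $\R^n$, then an equivariant map is determined by any one of its components.

We instead carry out the deformation on a single disc and glue it to the rest of the surface. The correction is made in a chart of the null quadric in which it changes the first $n-2$ components only slightly, however large the other two may be; see Lemma \ref{lem:glue}. Gluing by the implicit function theorem is a familiar device of Oka theory \cite[Chapter 5]{Fbook}. Our treatment of periods follows the spray method of \cite{AFnull}, whose symmetric versions were developed in \cite{AFLmem,Fsym}.

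The following questions are not answered by our results.

\begin{problem}
\begin{enumerate}[\rm (a)]
\item For $n\ge5$, does Theorem \ref{th:finite} hold with embeddings in place of immersions?
\item What is the analogue of Theorem \ref{th:main} when $V$ is a hyperplane? A necessary condition is given in Corollary \ref{cor:periodic}.
\end{enumerate}
\end{problem}

\section{Preliminaries}\label{sec:prelim}

In this section and the next, we work under the hypotheses of Theorem \ref{th:main}. We place the origin in $V$ and write $gp=O_gp+t_g$ with $O_g\in O(n)$. Let $\Lscr$ be the set of linear functionals on $\R^n$ of norm one which vanish on $V$. It is a sphere of positive dimension, and $\delta=\max_{\ell\in\Lscr}\ell$. The set $\{\delta>R\}$ is connected for every $R\in\R$.

Let $\langle z,z'\rangle=\sum_j z_jz'_j$ and $\nullq_*=\{z\in\CC^n\setminus\{0\}:\langle z,z\rangle=0\}$. A {\em null form} is a $\CC^n$-valued $(1,0)$-form $\Phi$ with $\Phi(v)\in\nullq_*$ for all tangent vectors $v\ne0$. A map $F$ is a conformal minimal immersion if and only if $\Phi=2\di F$ is a holomorphic null form \cite[Theorem 2.3.1]{AFL}. Here $\Phi(v)=dF(v)-\I\,dF(\I v)$, so $dF=\Re\Phi$.

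Let $\hgot$ be the space of complex skew-symmetric $n\times n$ matrices. For $a\in\hgot$, the matrix $\exp(a)$ preserves $\nullq_*$. If $z\in\nullq_*$ and $\langle\eta,z\rangle=0$, then the map
\begin{equation}\label{eq:skew}
	\zeta\longmapsto |z|^{-2}\bigl(\langle\bar z,\zeta\rangle\eta-\langle\eta,\zeta\rangle\bar z\bigr)
\end{equation}
belongs to $\hgot$ and sends $z$ to $\eta$. Hence $\hgot z=T_z\nullq_*$.

Let $G^+\subset G$ be the subgroup of holomorphic automorphisms. It has index at most two, and $Y^+=X/G^+$ is an open Riemann surface. The projection $Y^+\to Y$ is open and proper. Therefore a compact set $S\subset Y$ is Runge if and only if its preimage $S^+\subset Y^+$ is Runge. Each stabilizer $G_x$ acts as a finite subgroup of $O(2)$ in a suitable holomorphic coordinate centred at $x$. Thus $Y$ is a topological surface whose boundary $bY$, possibly empty, is the image of the curves fixed by antiholomorphic involutions in $G$. The set $\Sigma$ is the union of $bY$ and a closed discrete set.

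Write $\zeta^g=\zeta$ if $g\in G^+$, and $\zeta^g=\bar\zeta$ otherwise. We call a function $f$, an $\hgot$-valued map $a$, and a $\CC^n$-valued $(1,0)$-form $\Phi$ {\em invariant} if, for all $g\in G$,
\[
	f(gx)=f(x)^g,\qquad a(gx)=O_g\,a(x)^g\,O_g^{-1},\qquad \Phi(g_*v)=O_g\Phi(v)^g .
\]
Invariant sections of $TX\otimes\CC^n$ are defined by the action $v\otimes\zeta\mapsto g_*v\otimes O_g\zeta^g$. In each case $G$ acts real linearly on sections and preserves holomorphicity. If $F$ is equivariant, then $2\di F$ is invariant. If $a$ and $\Phi$ are invariant, then so is $\exp(a)\Phi$. Norms are taken with respect to an invariant Hermitian metric on $X$.

Fix a smooth invariant triangulation of $X$ which descends to a triangulation of $Y$ and has the points of $\Lambda$ among its vertices (see \cite{Illman}). In particular, $\pi$ is injective on each simplex. Then $\Sigma$ is a subcomplex, and all branch points of $X\to Y^+$ are vertices. Edges contained in $bY$ are called {\em mirror edges}. We take the triangulation so fine that $K$ lies in a finite Runge subcomplex $A_0$ with $F_0$ conformal and minimal near $\wt A_0$. To find $A_0$, choose a subcomplex containing $K$ inside a small compact Runge neighbourhood of $K$, and fill its holes. If $K=\varnothing$, we take $A_0=\varnothing$.

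\begin{lemma}\label{lem:order}
The triangles of $Y$ can be listed as $T_1,T_2,\ldots$, with those of $A_0$ first, and an edge $\beta_i$ of each $T_i$ can be chosen, so that $\beta_i$ is also an edge of some $T_j$ with $j>i$, and $\beta_i\subset A_0$ only if $T_i\subset A_0$.
\end{lemma}

\begin{proof}
Exhaust $Y$ by finite Runge subcomplexes $A_0=L_0\subset L_1\subset\cdots$, and put $L_{-1}=\varnothing$. Let $T$ be a triangle of $L_\nu$ which is not in $L_{\nu-1}$. Since $L_{\nu-1}$ is Runge, there is a path in $Y\setminus L_{\nu-1}$, avoiding the vertices and $bY$, from the interior of $T$ to the interior of a triangle not in $L_\nu$. Choose such a path crossing as few edges as possible. Call this number the depth of $T$, and assign to $T$ the first edge crossed. The triangle across this edge is not in $L_{\nu-1}$, and it either has smaller depth or is not in $L_\nu$. It remains to list the triangles by increasing $\nu$ and, for fixed $\nu$, by decreasing depth.
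\end{proof}

We call $\beta_i$ the {\em exit edge} of $T_i$. Let $\Gamma$ be the union of all vertices and of all edges which are not exit edges. Then $\Sigma\subset\Gamma$. Each edge of $T_i$ other than $\beta_i$ either lies in $\Gamma$ or is the exit edge of an earlier triangle.

\begin{definition}\label{def:admissible}
A compact Runge set $S\subset Y$ is {\em admissible} if it is a subcomplex of a piecewise smooth subdivision of the triangulation, the set $\Gamma_S=S\cap\Gamma$ is a subcomplex of $\Gamma$, and $\wt\Gamma_S$ is a deformation retract of $\wt S$.
\end{definition}

The words vertex and edge always refer to the original triangulation. For $i\ge0$ and a finite subcomplex $\Gamma'\subset\Gamma$, the set
\begin{equation}\label{eq:standard}
	T_1\cup\cdots\cup T_i\cup\Gamma'
\end{equation}
is admissible. Indeed, the lifts of $T_i,\ldots,T_1$ can be collapsed, in this order, from their exit edges. From a point of the complement one can enter some $T_j$ with $j>i$ and then go to infinity through successive exit edges. Note that $A_0$ is of the form \eqref{eq:standard}.

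Let $S$ be admissible. Choose one lift $e:[0,1]\to X$ of each edge of $\Gamma_S$. Suppose that $f$ is an equivariant map from the vertices in $\wt S$ to $\R^n$, and that $\Phi$ is an invariant holomorphic null form near $\wt S$ with
\begin{equation}\label{eq:periods}
	\Re\int_e\Phi=f(e(1))-f(e(0))\quad\text{for every chosen lift } e.
\end{equation}
By invariance, the same holds for all lifts. Hence $\Re\Phi$ has a primitive $F$ extending $f$ on an invariant regular neighbourhood of $\wt S$. The maps $F\circ g$ and $g\circ F$ have the same differential and agree at the vertices. Thus $F$ is an equivariant conformal minimal immersion near $\wt S$.

We shall use the Mergelyan theorem in the form due to Bishop \cite{Bishop}. It says that a continuous function on a compact Runge set in an open Riemann surface, holomorphic in the interior of the set, is a uniform limit of global holomorphic functions.

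\begin{lemma}\label{lem:linear}
Let $S=A\cup E\subset Y$ be a compact Runge set, where $A$ is compact and contains all vertices in $S$, and $E$ is a finite union of smooth arcs. Let $s$ be an invariant section, of one of the four kinds above, which is holomorphic near $\wt A$ and continuous on $\wt S$. Then $s$ is a uniform limit on $\wt S$ of invariant holomorphic sections on $X$ which agree with $s$ to order $k$ at the vertices in $\wt S$.
\end{lemma}

\begin{proof}
The $G^+$-invariant holomorphic sections form a coherent torsion-free sheaf on $Y^+$. It is locally free, hence free \cite[Theorem 30.4]{Forster}. Let $s_1,\ldots,s_d$ be a basis. These sections form a frame on $X$ away from the branch points of $X\to Y^+$. Therefore $s=\sum f_is_i$, where the functions $f_i$ are continuous on $S^+$ and holomorphic near $A^+$.

Approximate each $f_i$ by holomorphic functions on $Y^+$ having the same $k$-jets at the vertices in $S^+$. For this, subtract a holomorphic function with these jets, divide by one whose only zeros are these points, each of order $k+1$, and apply Bishop's theorem. Finally, average the resulting sections over $G/G^+$.
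\end{proof}

For a lifted edge $e$, let $\Escr_e\subset\R^n$ be the subspace fixed by $O_g$ for all $g$ which fix $e$ pointwise. Thus $\Escr_e=\R^n$ unless $e$ lies over a mirror edge. Put $\Escr=\bigoplus_e\Escr_e$, the sum being over the chosen lifts of the edges of $\Gamma_S$. For every invariant form $\Phi$ along $\wt\Gamma_S$ we have
\[
	\Pi(\Phi):=\Bigl(\Re\int_e\Phi\Bigr)_e\in\Escr .
\]

\begin{lemma}\label{lem:periods}
Let $S$ be admissible and let $\Phi$ be a continuous invariant null form along $\wt\Gamma_S$. Let $C'\subset Y\setminus\Gamma$ be a closed disc or empty. Given $v\in\Escr$ and $\eta>0$, there is an invariant holomorphic map $a:X\to\hgot$, vanishing to order $k$ at the vertices in $\wt S$, such that $|\Pi(a\Phi)-v|<\eta$ and $|a|<\eta$ over $C'$.
\end{lemma}

\begin{proof}
Fix $e$ and put $h(t)=\Phi(\dot e(t))$. The vectors $\Re h$ and $\Im h$ are orthogonal and nonzero. Hence there is a unique $v'(t)$ in their real span with $\langle v_e+\I v'(t),h(t)\rangle=0$. Let $\chi$ be a continuous function with compact support in $(0,1)$ and integral one. By \eqref{eq:skew} there is a continuous $\hgot$-valued map $a$ along $e$, vanishing near the endpoints, with $ah=\chi\cdot(v_e+\I v')$. Then $\Re\int_ea\Phi=v_e$.

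Average $a$ over the stabilizer of $e$. This preserves the last equality because $v_e\in\Escr_e$. Do this for every $e$, extend $a$ invariantly to $\wt\Gamma_S$, and put $a=0$ near the vertices and over a neighbourhood of $C'$. The set $\Gamma_S$ is Runge by \eqref{eq:standard}, and hence so is $\Gamma_S\cup C'$. Now apply Lemma \ref{lem:linear}.
\end{proof}

Let $S=A\cup E$ be admissible, with $A$ and $E$ as in Lemma \ref{lem:linear}. In analogy with \cite[Definition 3.1.2]{AFL}, a {\em generalized immersion} on $S$ is a pair $(F,\Phi)$ with the following properties. The map $F$ is equivariant and continuous on $\wt S$, and $\Phi$ is an invariant continuous null form along $\wt S$. Near $\wt A$, the map $F$ is a conformal minimal immersion and $\Phi=2\di F$. Along each lifted arc $\gamma$ we have $(F\circ\gamma)'=\Re\Phi(\dot\gamma)$.

Along $\gamma$, such a pair amounts to a regular curve $c=F\circ\gamma$ with a unit normal field $\nu$, through the formula
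\begin{equation}\label{eq:Bjorling}
	\Phi(\dot\gamma)=\dot c-\I\,|\dot c|\,\nu .
\end{equation}
If $\gamma$ is fixed pointwise by an antiholomorphic involution $g\in G$, then the symmetry requirement is
\begin{equation}\label{eq:mirror}
	gc=c,\qquad O_g\nu=-\nu .
\end{equation}

From now on, the statement that $F$ is {\em approximated on $S$} by maps $F'$ means the following: $F'-F$ and $2\di F'-\Phi$ can be made arbitrarily small uniformly on $\wt S$, and $F'$ agrees with $F$ to order $k$ at all vertices in $\wt S$.

\begin{proposition}\label{prop:arcs}
Every generalized immersion $(F,\Phi)$ on an admissible set $S=A\cup E$ can be approximated on $S$ by equivariant conformal minimal immersions defined near $\wt S$.
\end{proposition}

\begin{proof}
We first find an invariant holomorphic section $\Psi$ of $TX\otimes\CC^n$ such that the function $\langle\Phi,\Psi\rangle$ has no zeros on $\wt S$. Near $\wt A$, the equation $\langle\Phi,\Psi\rangle=1$ has local holomorphic solutions, which can be averaged over the stabilizers. Cartan's Theorem B on a neighbourhood of $A^+$, followed by averaging over $G/G^+$, gives an invariant holomorphic solution near $\wt A$. The section $v\otimes\overline{\Phi(v)}/|\Phi(v)|^2$, which does not depend on $v\ne0$, is an invariant continuous solution on $\wt S$. Patch these two solutions by a cutoff function on $Y$ which equals $1$ near $A$, and apply Lemma \ref{lem:linear}. This gives $\Psi$.

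Lemma \ref{lem:linear} also gives invariant holomorphic forms $\Phi_j$ which converge to $\Phi$ on $\wt S$ and have the same $k$-jets as $\Phi$ at the vertices. Put $q_j=\langle\Phi_j,\Phi_j\rangle$ and $m_j=\langle\Phi_j,\Psi\rangle$. Then $q_j\to0$ on $\wt S$, and $q_j$ vanishes to order $k$ at the vertices. For large $j$ define, using the principal square root,
\[
	\Phi_j'=\Phi_j-\frac{q_j}{m_j\Bigl(1+\sqrt{1-q_j\langle\Psi,\Psi\rangle/m_j^2}\Bigr)}\,\Psi .
\]
The quadratic formula shows that $\langle\Phi'_j,\Phi'_j\rangle=0$. So $\Phi'_j$ is an invariant holomorphic null form near $\wt S$. It has the same $k$-jets as $\Phi$ at the vertices, and $\Phi_j'\to\Phi$ on $\wt S$.

By Lemma \ref{lem:periods}, choose $a_1,\ldots,a_d$ such that the vectors $\Pi(a_i\Phi)$ form a basis of $\Escr$. The maps
\[
	\R^d\ni t\longmapsto \Pi\Bigl(\exp\bigl({\textstyle\sum_i} t_ia_i\bigr)\Phi_j'\Bigr)-\Pi(\Phi)\in\Escr
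\]
converge, together with their derivatives, to a map which vanishes at $0$ and has invertible differential there. For large $j$ they therefore have zeros $t^j\to0$. The forms $\exp(\sum_i t^j_ia_i)\Phi'_j$ satisfy \eqref{eq:periods} with $f=F$. The corresponding primitives are the required maps.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:null}}\label{sec:proof}

In any orthonormal coordinates on $\R^n$, define $\Theta:\CC^{n-2}\times\CC\to\nullq_*$ by
\begin{equation}\label{eq:Theta}
	\Theta(u,w)=\Bigl(u,\ \frac{\E^w-\langle u,u\rangle\E^{-w}}{2},\ \frac{\E^w+\langle u,u\rangle\E^{-w}}{2\I}\Bigr).
\end{equation}
This is a holomorphic covering map onto the open set $\{z\in\nullq_*:z_{n-1}+\I z_n\ne0\}$. For $n=3$, changing $w$ while keeping $u$ fixed is the L\'opez--Ros deformation \cite{LR}.

The following lemma is our main tool. It is essential that no bound is assumed on the maps $y_j$ away from $C$.

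\begin{lemma}\label{lem:glue}
Let $A$ and $S=A\cup B$ be admissible sets, where $B\subset Y\setminus\Gamma$ and $C=A\cap B$ are closed discs and $\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$. Identify a neighbourhood of $B$ with one of its lifts to $X$, and let $z$ be a holomorphic coordinate there. Let $F$ be an equivariant conformal minimal immersion near $\wt A$ such that $2\di F=\Theta(y)\,dz$ near $C$, where $y$ is a holomorphic map to $\CC^{n-1}$. Assume that $y_j$ are holomorphic maps from a fixed neighbourhood of $B$ to $\CC^{n-1}$ which converge to $y$ uniformly on a neighbourhood of $C$.

Then for large $j$ there are equivariant conformal minimal immersions $F_j$ near $\wt S$, approximating $F$ on $A$ as $j\to\infty$, such that
\[
	2\di F_j=\Theta(y_j+b_j)\,dz\quad\text{near } B,
\]
where the maps $b_j$ are holomorphic and tend to $0$ uniformly on $B$.
\end{lemma}

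\begin{proof}
Put $\Phi=2\di F$. Choose a closed disc $C'\subset Y\setminus\Gamma$ containing $C$ in its interior, so small that the hypotheses on $y$ and $y_j$ hold near $C'$. Let $U_A$ and $U_B$ be the open $r$-neighbourhoods of $A$ and $B$ with respect to a metric on $Y$. For small $r>0$, the map $F$ is defined on $\wt U_A$, the maps $y_j$ are defined on $U_B$, the set $W=U_A\cap U_B$ lies in $C'$, and the closures of $U_A\setminus U_B$ and $U_B\setminus U_A$ are disjoint.

Every bounded holomorphic function $c\in H^\infty(W)$ can be written as
\begin{equation}\label{eq:Cousin}
	c=c'-c'',\qquad c'\in H^\infty(\wt U_A)\ \text{invariant},\quad c''\in H^\infty(U_B),
\end{equation}
where $c\mapsto c'$ and $c\mapsto c''$ are bounded real linear operators. To see this, extend $c$ invariantly and pass to $Y^+$. Take a smooth function $\chi$ which equals $0$ near the closure of $U_A^+\setminus U_B^+$ and equals $1$ near the closure of $U_B^+\setminus U_A^+$. A Cauchy kernel on $Y^+$ (see \cite{FFW}) gives a bounded solution operator for the equation $\bar\di f=c\,\bar\di\chi$ on the relatively compact set $U_A^+\cup U_B^+$. Put $c'=\chi c-f$ and $c''=(\chi-1)c-f$, and average over $G/G^+$.

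Let $\Xscr$ be the real Banach space of bounded invariant holomorphic maps $a:\wt U_A\to\hgot$ vanishing to order $k$ at the vertices in $\wt S$. Since $\Theta$ is locally biholomorphic, the equation
\[
	\exp(a)\,\Theta(y)=\Theta(y+P(a))\quad\text{on } W
\]
defines a continuously differentiable map $P$ from a neighbourhood of $0\in\Xscr$ to $H^\infty(W)^{n-1}$, with $P(0)=0$. Its differential at $0$ has the form $a\mapsto pa$. Here $p(x):\hgot\to\CC^{n-1}$ is a linear map depending holomorphically on $x$ near $C'$, and it is surjective by \eqref{eq:skew}. Note that $\Gamma_S\subset A$. Consider the map
\[
	\Tscr(a,b)=\bigl(P(a)-b|_W,\ \Pi(\exp(a)\Phi)-\Pi(\Phi)\bigr)
\]
from a neighbourhood of the origin in $\Xscr\times H^\infty(U_B)^{n-1}$ to $H^\infty(W)^{n-1}\times\Escr$. It does not depend on $j$. We claim that its differential at the origin,
\[
	(a,b)\longmapsto\bigl(L(a,b),\,\Pi(a\Phi)\bigr),\qquad L(a,b)=pa-b|_W,
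\]
is surjective.

Choose a holomorphic right inverse of $p$ near the disc $C'$, and extend its $n-1$ columns invariantly. Apply Lemma \ref{lem:linear} on the union of $C'$ and the vertices of $S$, with the zero section near the vertices. This gives $\xi=(\xi_1,\ldots,\xi_{n-1})$ with $\xi_i\in\Xscr$ such that $p\xi-\mathrm{Id}$ is as small as we wish on $C'$. Split $c\in H^\infty(W)^{n-1}$ componentwise by \eqref{eq:Cousin}. Then $\xi c'=\sum_i c'_i\xi_i\in\Xscr$, and
\[
	L(\xi c',c'')=c+(p\xi-\mathrm{Id})c' .
\]
The operator on the right is close to the identity, hence invertible. Thus $L$ has a bounded right inverse $Q$.

Next, let $v\in\Escr$ and $\eta>0$, and take $a$ from Lemma \ref{lem:periods}. Then $L(a,0)=O(\eta)$. The element $(a,0)-QL(a,0)$ lies in $\ker L$, and its image in $\Escr$ is $v+O(\eta)$. So the image of $\ker L$ is a dense linear subspace of the finite dimensional space $\Escr$, and hence equals $\Escr$. This proves the claim.

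By the theorem of Graves \cite{Graves}, a continuously differentiable map between Banach spaces whose differential at a point is surjective sends every neighbourhood of that point onto a neighbourhood of its image. Hence, for large $j$, there are $(a_j,b_j)\to0$ with $\Tscr(a_j,b_j)=(y_j-y,0)$. The first component of this equation says that
\[
	\exp(a_j)\Phi=\Theta(y_j+b_j)\,dz\quad\text{on } W.
\]
The left side is an invariant holomorphic null form on $\wt U_A$. The right side extends to such a form on $\wt U_B$, because $G$ permutes the lifts of $U_B$ simply transitively. By the second component, the resulting form near $\wt S$ satisfies \eqref{eq:periods} with $f=F$. We take for $F_j$ the corresponding primitive.
\end{proof}

We can now give the equivariant version of the main step in \cite[Lemma 3.1]{DF}. In the next two lemmas, a triangle $T$ of $Y$ is identified with one of its lifts. The functions $\ell\circ F$ for $\ell\in\Lscr$ depend on this choice, but $\delta\circ F$ does not.

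\begin{lemma}\label{lem:disc}
Let $D\subset T$ be a closed disc whose boundary consists of two arcs $\alpha$ and $\beta$ with common endpoints. Assume that $A$ and $A\cup D$ are admissible, $A\cap D=\alpha$, and $(D\setminus\alpha)\cap\Gamma=\varnothing$. Let $F$ be an equivariant conformal minimal immersion near $\wt A$. Suppose that for some $\ell\in\Lscr$ and $R\le R'$ we have $\ell\circ F>R$ on $\alpha$ and $\ell\circ F>R'$ at the endpoints of $\alpha$.

Then $F$ can be approximated on $A$ by equivariant conformal minimal immersions $F'$ near $\wt A\cup\wt D$ such that $\delta\circ F'>R$ on $D$ and $\delta\circ F'>R'$ on $\beta$.
\end{lemma}

\begin{proof}
We begin by choosing orthonormal coordinates $x_1,\ldots,x_n$ on $\R^n$. Since $V$ has codimension at least two, we may take $x_1=\ell$ and $x_{n-1}\in\Lscr$. The tangent plane of $F$ at a point of $\alpha$ contains a nonzero vector in $\ker\ell$. Choose the last axis so that this vector lies in the $(x_{n-1},x_n)$-plane. Write $2\di F=(\phi_1,\ldots,\phi_n)$. Then $\phi_{n-1}$ and $\phi_n$ do not both vanish at the chosen point. Changing the sign of $x_n$ if necessary, we may assume that $\phi_{n-1}+\I\phi_n$ has only isolated zeros near $\alpha$.

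Identify $D$, by a piecewise smooth homeomorphism, with the half-disc $\{|\zeta|\le1,\ \Im\zeta\ge0\}$, so that $\alpha$ is the semicircle. Let $r=|\zeta|$, regarded as a function on $D$. Choose $r_1<r_2<1$ so close to $1$ that $F$ is defined over a neighbourhood of the admissible set $A'=A\cup\{r\ge r_1\}$ and
\begin{equation}\label{eq:collar}
	x_1\circ F>R\ \text{ on }\{r\ge r_1\},\qquad x_1\circ F>R'\ \text{ on }\beta\cap\{r\ge r_1\}.
\end{equation}
We can also arrange that $\phi_{n-1}+\I\phi_n$ has no zeros on the disc $C=\{r_1\le r\le r_2\}$. Put $B=\{r\le r_2\}$, so that $A'\cap B=C$, and let $z$ be a holomorphic coordinate on an open disc containing $B$.

Since $C$ is simply connected, we have $2\di F=\Theta(y)\,dz$ near $C$ for a holomorphic map $y$. Approximate $y$ near $C$ by polynomials in $z$, and apply Lemma \ref{lem:glue} to the pair $(A',B)$. We may thus assume that $F$ is defined near $\wt A\cup\wt D$, that \eqref{eq:collar} still holds, and that
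\[
	2\di F=\Theta(u,w)\,dz\quad\text{near } B
\]
with $u$ and $w$ holomorphic. This map $F$ is fixed for the rest of the proof.

Choose $r_0\in(0,r_1)$ such that \eqref{eq:collar} holds with $r_0$ in place of $r_1$, and put $\Delta=\{r\le r_0\}$. Join $C$ to $\Delta$ by a smooth arc $\sigma$ whose interior lies in $\{r_0<r<r_1\}$. Choose it so that the pullback of $\Re(\E^w dz)$ to $\sigma$ has no zeros on some compact subarc of its interior. Let $\chi\ge0$ be a continuous function on $\sigma$, supported in this subarc and not identically zero. For $t>0$ set
\[
	\tau(t)=\frac12\,\Re\int_\sigma\Bigl((\E^{t\chi}-1)\E^w-(\E^{-t\chi}-1)\langle u,u\rangle\E^{-w}\Bigr)dz .
\]
The contribution of the second term is bounded as $t\to+\infty$, so $|\tau(t)|\to\infty$. Fix $t$ such that
\begin{equation}\label{eq:far}
	|x_{n-1}\circ F+\tau(t)|>R'\quad\text{on }\Delta .
\end{equation}

Let $C'$ be a thin closed disc neighbourhood of $C$ which misses $\Delta\cup\mathrm{supp}\,\chi$ and meets $\sigma$ in an initial subarc. The set $C'\cup\sigma\cup\Delta$ has connected complement in the $z$-plane. By Mergelyan's theorem there are polynomials $w_j$ converging uniformly to $w$ on $C'\cup\Delta$ and to $w+t\chi$ on $\sigma$. Apply Lemma \ref{lem:glue} again, now with $y_j=(u,w_j)$. We obtain equivariant conformal minimal immersions $F_j$ near $\wt A\cup\wt D$ which approximate $F$ on $A'$ and satisfy
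\[
	2\di F_j=\Theta\bigl((u,w_j)+b_j\bigr)dz\ \text{ near } B,\qquad b_j\to0\ \text{ uniformly on } B.
\]

By \eqref{eq:Theta}, the first $n-2$ components of $2\di F_j$ converge to those of $2\di F$ uniformly on all of $B$. Hence $x_1\circ F_j\to x_1\circ F$ uniformly on $D$. Since $\delta\ge x_1$, for large $j$ we get $\delta\circ F_j>R$ on $\{r\ge r_0\}$ and $\delta\circ F_j>R'$ on $\beta\cap\{r\ge r_0\}$.

On $\sigma\cup\Delta$, all components of $2\di F_j$ converge uniformly. Integrating from $C$ along $\sigma$ and then within $\Delta$, we find that $x_{n-1}\circ F_j\to x_{n-1}\circ F+\tau(t)$ uniformly on $\Delta$. Since $\delta\ge|x_{n-1}|$, it follows from \eqref{eq:far} that $\delta\circ F_j>R'\ge R$ on $\Delta$ for large $j$. Thus $F'=F_j$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $T$ be a triangle with exit edge $\beta$, and let $\alpha$ be the union of its other two edges. Assume that $A$ and $A\cup T$ are admissible and $A\cap T=\alpha$. Let $F$ be an equivariant conformal minimal immersion near $\wt A$ with $\delta\circ F>R$ on $\alpha$ and $\delta\circ F>R'\ge R$ at the endpoints of $\alpha$.

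Then $F$ can be approximated on $A$ by equivariant conformal minimal immersions $F'$ near $\wt A\cup\wt T$ such that $\delta\circ F'>R$ on $T$ and $\delta\circ F'>R'$ on $\beta$.
\end{lemma}

\begin{proof}
Recall that $\delta=\max_{\ell\in\Lscr}\ell$. By compactness we can divide $\alpha$ into consecutive arcs $\alpha_1,\ldots,\alpha_l$, with $\alpha_j$ running from $p_{j-1}$ to $p_j$, and find $\ell_1,\ldots,\ell_l\in\Lscr$ such that
\[
	\ell_j\circ F>R\ \text{ on }\alpha_j,\qquad \ell_1(F(p_0))>R',\qquad \ell_l(F(p_l))>R' .
\]
These conditions are open, so we may assume that $\ell_{j+1}\ne-\ell_j$ for $0<j<l$. Then $\ell_j$ and $\ell_{j+1}$ both tend to $+\infty$ in the direction of the sum of their gradients.

For $0<j<l$, join $p_j$ through the interior of $T$ to an interior point of $\beta$ by a smooth arc $\gamma_j$, these arcs being pairwise disjoint. Choose a regular curve $c_j$ in the convex open set $\{\ell_j>R,\ \ell_{j+1}>R\}$ which agrees with $F\circ\gamma_j$ near the initial point and ends in $\{\ell_j>R',\ \ell_{j+1}>R'\}$. Extend the normal field determined by $F$ along $c_j$. By \eqref{eq:Bjorling} and equivariance, this defines a generalized immersion on the admissible set $A\cup\bigcup_j\gamma_j$. By Proposition \ref{prop:arcs} we may assume that $F$ is an equivariant conformal minimal immersion over a neighbourhood of this set, satisfying the same strict inequalities.

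Put $\gamma_0=\{p_0\}$ and $\gamma_l=\{p_l\}$. The arcs $\gamma_j$ cut $T$ into discs $D_1,\ldots,D_l$, where $D_j$ is bounded by $\alpha'_j=\gamma_{j-1}\cup\alpha_j\cup\gamma_j$ and a subarc of $\beta$. We have $\ell_j\circ F>R$ on $\alpha'_j$ and $\ell_j\circ F>R'$ at its endpoints.

Attach the discs $D_1,\ldots,D_l$ one at a time. Each $D_j$ meets the preceding set exactly in $\alpha'_j$. All these sets are admissible, since $D_j$ retracts onto $\alpha'_j$ and the discs not yet attached open through $\beta$ into $Y\setminus(A\cup T)$. At the $j$-th step apply Lemma \ref{lem:disc} with $\ell=\ell_j$, approximating closely enough to preserve all inequalities obtained so far. The last step gives $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first choose, equivariantly, a germ $f_x$ of a conformal minimal immersion at every vertex $x\in X$. For $x\in\wt A_0$, let $f_x$ be the germ of $F_0$. For $x\in\wt\Sigma\setminus\wt A_0$, take a holomorphic coordinate $z$ centred at $x$ in which $G_x\subset O(2)$. Let $J:\R^2\to\R^n$ be the differential of $F_0$ at $x$ in this coordinate, and put
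\[
	f_x(z)=F_0(x)+J(J^{\mathsf T}J)^{-1/2}z .
\]
This map is conformal and harmonic. It is $G_x$-equivariant because $J^{\mathsf T}J$ commutes with $G_x$. For the same reason, the tangent and the normal of a mirror edge at $x$ are eigenvectors of $J^{\mathsf T}J$. On each of these two vectors, $df_x$ is therefore a positive multiple of $dF_0$.

The remaining vertices have trivial stabilizers. There we take arbitrary germs such that $\delta(f_x(x))\to\infty$ as $\pi(x)$ diverges. By (ii), this limit then holds along the set of all vertices.

For a mirror edge $e$ of $Y$, let $\mu(e)=\min_e\delta\circ F_0-1$. For any other edge, let $\mu(e)$ be the smaller of the values $\delta(f_x(x))-1$ at its endpoints. For a triangle $T$, let $\mu(T)$ be the minimum of $\mu$ over its edges. By (ii) and the choice of the germs,
\begin{equation}\label{eq:mu}
	\mu(T_i)\to\infty\quad\text{as } i\to\infty .
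\end{equation}

Starting from $A=A_0$ and $F=F_0$, we enlarge $A$ through sets of the form \eqref{eq:standard}. At each stage, $F$ is an equivariant conformal minimal immersion near $\wt A$ with the following properties.
\begin{enumerate}[\rm (1)]
\item $F$ agrees with $f_x$ to order $k$ at every vertex $x\in\wt A$.
\item $\delta\circ F>\mu(e)$ on every edge $e\subset A$ not contained in $A_0$.
\item $\delta\circ F>\mu(T)$ on every triangle $T\subset A$ which has no edge in $A_0$.
\end{enumerate}
These conditions persist under sufficiently close approximation. Let $T_i$ be the first triangle not contained in $A$. We add its missing vertices to $A$, using the germs $f_x$. Next we add, one at a time, its missing edges other than $\beta_i$. These lie in $\Gamma$. Let $e$ be a lift of such an edge. By Proposition \ref{prop:arcs}, it suffices to find data $(c,\nu)$ along $e$ as in \eqref{eq:Bjorling} which agree with those of $F$ near the endpoints, satisfy $\delta\circ c>\mu(e)$, and satisfy \eqref{eq:mirror} in the case of a mirror edge.

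If $e$ is not a mirror edge, such data exist because the open set $\{\delta>\mu(e)\}$ and the sphere $S^{n-2}$ are connected.

If $e$ is a mirror edge, start with $c=F_0\circ e$ and the unit vector field $\nu$ in the direction of $dF_0(\I\dot e)$. They satisfy \eqref{eq:mirror} by equivariance. Note that \eqref{eq:mirror} implies $\nu\perp\dot c$. By (1) and the choice of the germs, the position, the tangent direction, and the vector $\nu$ agree at both endpoints with those determined by $F$. Reparameterize $c$ so that the velocities agree there as well. Now interpolate between the two sets of data by cutoff functions supported very near the endpoints, and normalize $\nu$. This changes $c$ arbitrarily little in the $\mathscr C^1$ norm and preserves \eqref{eq:mirror}. So it gives the required data.

At this point $A\cap T_i$ is the union $\alpha$ of the two edges other than $\beta_i$. Apply Lemma \ref{lem:triangle} with $R'=\mu(\beta_i)$; this is allowed by (1). If $T_i$ has no edge in $A_0$, take $R=\mu(T_i)$; this is allowed by (2). Otherwise take any negative $R\le R'$. The new map satisfies (1)--(3) on $A\cup T_i$, and the induction continues.

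Every compact subset of $Y$ eventually lies in the interior of $A$. If the errors of approximation decrease fast enough, then the maps and their differentials converge locally uniformly on $X$, and the limit $F$ is an immersion with $|F-F_0|<\epsilon$ on $\wt K$. It is equivariant, conformal, and harmonic. By (1) it agrees with $F_0$ to order $k$ on $\wt\Lambda$. By (3) we have $\delta\circ F\ge\mu(T_i)$ on $T_i$ for all but finitely many $i$. In view of \eqref{eq:mu}, the function $\delta\circ F$ is proper on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:null}]
If $Z$ exists, then $\Re Z$ is an equivariant immersion, so (a) holds. The points in (b) lie in the finite set $Z^{-1}(0)$.

Conversely, take $V=\{0\}$, $K=\varnothing$, and $F_0$ as in the proof of Corollary \ref{cor:holo}. There are no mirror edges. We repeat the preceding construction while keeping two more conditions on $\Phi=2\di F$, for every lifted edge $e$ of $\Gamma_A$:
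\begin{enumerate}
\item[(4)] $\Im\int_e\Phi=0$;
\item[(5)] the vectors $\Phi(\dot e(t))$, $t\in[0,1]$, do not all lie in one complex line.
\end{enumerate}
Condition (5) is open. To preserve (4), take $\Escr_e=\CC^n$ and $\Pi(\Phi)=(\int_e\Phi)_e$ throughout. Lemma \ref{lem:periods} remains true under condition (5). Indeed, the tangent spaces of $\nullq_*$ at two nonproportional vectors $\Phi(\dot e(t_1))$ and $\Phi(\dot e(t_2))$, where $0<t_1<t_2<1$, span $\CC^n$. So, by \eqref{eq:skew}, continuous maps $a$ concentrated near $t_1$ and $t_2$ make $\int_ea\Phi$ as close as we wish to any given vector. The proofs of Proposition \ref{prop:arcs} and Lemma \ref{lem:glue} now apply without change, and they preserve the complex integrals over the edges.

It remains to obtain (4) and (5) when a new edge $e$ is added. We use the following convex integration lemma \cite[Lemma 3.5.4]{AFL}. Given a connected open set $\Omega\subset\CC^n$ and points $p,q\in\Omega$, there is a path $h:[0,1]\to\nullq_*$ with prescribed endpoints such that $p+\int_0^th\in\Omega$ for all $t$ and $p+\int_0^1h=q$. First continue $\Phi(\dot e)$ over a short interval near $t=0$ so that (5) holds. Then apply this lemma, with $\Omega=\{\delta\circ\Re>\mu(e)\}$, on the interval where $\Phi(\dot e)$ is not yet prescribed. In this way the curve $F(e(0))+\int_0^t\Phi(\dot e)$ stays in $\Omega$ and ends at the real point $F(e(1))$.

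In the limit we get a proper equivariant conformal minimal immersion $F$ satisfying (4) on all edges of $\wt\Gamma$. Every loop in $X$ is homotopic to a loop in $\wt\Gamma$. Hence $2\di F$ has a holomorphic primitive $Z$ which equals $F$ at all vertices. This is an equivariant null curve with $\Re Z=F$.
\end{proof}

\section{Proper minimal surfaces in flat manifolds}\label{sec:flat}

We now apply Theorem \ref{th:main} to infinite groups. By a theorem of Bieberbach, a group acting properly discontinuously on $\R^n$ by isometries preserves an affine subspace $V$ on which it acts with compact quotient; see \cite[Sect.\ 5.4]{Ratcliffe}. We call $\dim V$ the {\em rank} of the action. The function $\delta=\mathrm{dist}(\,\cdot\,,V)$ is proper on the quotient of $\R^n$. If the action is free, then the quotient of $V$ is a soul of the quotient of $\R^n$.

\begin{proof}[Proof of Theorem \ref{th:flat}]
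Write $N=\R^n/H$, and let $V$ be as above for the group $H$.

Assume (a), and let $f:M\to N$ be a continuous map from a connected open conformal surface. The universal cover $X$ of $M$ is an open Riemann surface. The deck group $G$ acts on it freely by conformal automorphisms. A lift $\tilde f:X\to\R^n$ of $f$ is equivariant for the action on $\R^n$ given by a homomorphism $G\to H$. Theorem \ref{th:main}, with $K=\Sigma=\varnothing$, gives an equivariant conformal minimal immersion $F$ such that $\delta\circ F$ is proper on $M$. The induced map $M\to N$ is proper. The equivariant maps $(1-t)\tilde f+tF$ give a homotopy between $f$ and this map. So (b) holds.

Clearly (b) implies (c). Finally, assume (c). Then $N$ is noncompact, so $V\ne\R^n$. If $V$ were a hyperplane, the signed distance to $V$ along a lift of the immersion would be a proper harmonic function on the unit disc. Such a function has constant sign near the unit circle, so it tends to $+\infty$ or to $-\infty$ there. This contradicts the maximum principle, so (a) holds.
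\end{proof}

We conclude with the periodic analogue of Theorem \ref{th:finite}. It also shows that the assumption on the codimension of $V$ in Theorem \ref{th:main} cannot be weakened.

\begin{corollary}\label{cor:periodic}
Let $G$ act properly discontinuously on $X$ by conformal automorphisms, with $X/G$ noncompact. Let $G$ also act properly discontinuously on $\R^n$, $n\ge3$, by isometries, with rank $d$.
\begin{enumerate}[\rm (a)]
\item If $d\le n-2$, then a proper equivariant conformal minimal immersion $X\to\R^n$ exists if and only if a proper equivariant smooth immersion exists. This is always the case if $G$ acts freely on $X$.
\item If $d=n-1$ and a proper equivariant conformal minimal immersion exists, then $X/G^+$ is parabolic.
\item If $d=n$, then no continuous equivariant map $X\to\R^n$ is proper.
\end{enumerate}
\end{corollary}

\begin{proof}
We first observe that a continuous equivariant map $F$ is proper if and only if $\delta\circ F$ is proper on $Y$. Each set $\{\delta\le R\}$ is the union of the $G$-translates of a compact set, which gives one implication. Conversely, suppose that $\delta\circ F$ is proper on $Y$ and that $F(x_j)$ is bounded. Then $x_j=g_jx_j'$ with $x'_j$ in a compact set. Since $g_jF(x_j')$ is bounded, the elements $g_j$ range over a finite set. So the points $x_j$ lie in a compact set.

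Part (a) now follows from Theorem \ref{th:main}. In case (b), the function $\delta\circ F$ is the absolute value of a harmonic function on $X$. It descends to an exhaustion function on $X/G^+$ which is harmonic outside a compact set, so this surface is parabolic. In case (c) we have $\delta\equiv0$, which is not proper on the noncompact space $Y$.
\end{proof}

\end{document}
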